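\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\T}{{\mathbf{T}}}
\newcommand{\Db}{{\overline{\mathbf{D}}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Dirichlet algebras on minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muhly proved in 1973 that the continuous functions which are analytic
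along the orbits of a uniquely ergodic flow form a Dirichlet algebra.
We show that the converse fails for minimal flows.
The algebra is Dirichlet as soon as all limits of time averages are ergodic,
and this holds for the real analytic flow on the three-torus given by
Furstenberg's example of a minimal system which is not uniquely ergodic.

We then determine which compact metrizable spaces occur as the space of
ergodic measures of a minimal flow whose algebra is Dirichlet:
they are exactly the connected ones.
For minimal flows with countably many ergodic measures,
the converse of Muhly's theorem is true.
We also construct a minimal flow for which the corona theorem fails.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Sec:Intro}

Forelli developed in~\cite{Fo1} a theory of analyticity for flows.
Let $(x, t) \mapsto x + t$ be a continuous action of $\R$ on a compact
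space~$X.$
The analytic functions of the flow are the elements of
\[
A (X) = \{ f \in C (X) \colon
  {\mbox{$t \mapsto f (x + t)$ is in $H^{\infty} (\R)$ for every $x \in X$}} \},
\]
where $H^{\infty} (\R)$ is the space of boundary values of bounded
holomorphic functions on the upper half plane.
Rotation of the circle gives the disc algebra,
and almost periodic flows give algebras of generalized analytic functions
in the sense of Arens and Singer~\cite{AS}.
In these cases $A (X)$ is a \emph{Dirichlet algebra},
that is, $A (X) + {\overline{A (X)}}$ is dense in $C (X).$
This is the hypothesis under which much of the function theory of the disc
carries over to a uniform algebra; see~\cite{Hf}.

When the flow is minimal, $A (X)$ is a maximal closed subalgebra
of $C (X)$~\cite{Fo2},
and Forelli asked whether it is also Dirichlet (see~\cite{Tn}).
Muhly proved that $A (X)$ is Dirichlet whenever the flow is uniquely ergodic
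(Theorem~II of~\cite{M1}, where the term is ``strictly ergodic''),
and he determined its maximal ideal space in that case~\cite{M2}.
Twenty years later, Tanaka~\cite{Tn} answered Forelli's question negatively,
using a minimal flow in a fiber of the maximal ideal space of $H^{\infty}.$
These results leave the problem of the converse of Muhly's theorem:
must a minimal flow whose algebra is Dirichlet be uniquely ergodic?
(Without minimality, the trivial flow is a counterexample.)
To our knowledge this has remained undecided.

We show here that the answer is no.
Our main general result, Theorem~\ref{Crit}, replaces unique ergodicity
by a weaker dynamical condition,
namely that every limit of averages over longer and longer orbit segments
be an ergodic measure.
We prove that this condition holds if and only if for every $g \in C (X)$
there is $f \in A (X)$ having the same integral as $g$
against every invariant measure.
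In particular, it implies that $A (X)$ is Dirichlet.
The condition turns out to be satisfied by the flow version of
Furstenberg's example~\cite{Fr}.
So there is a real analytic minimal flow on the three-torus
which has a circle of ergodic measures and whose algebra is Dirichlet
(Theorem~\ref{FThm}).

The circle is not accidental.
A compact metrizable space is the space of ergodic measures of some
minimal flow whose algebra is Dirichlet if and only if it is connected
(Theorem~\ref{Continua}).
Without the condition on the algebra there is no restriction,
as one sees by suspending the examples of~\cite{Dw}.
If a minimal flow has only countably many ergodic measures,
then its algebra is Dirichlet only when there is just one
(Corollary~\ref{Countable}).
This gives counterexamples to Forelli's question among smooth flows
on closed manifolds.
We do not classify the simplices of invariant measures which occur
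when the set of ergodic measures is not closed.

The construction behind Theorem~\ref{Continua} also shows how far the
maximal ideal space can depart from the description in~\cite{M2}.
For a minimal uniquely ergodic flow,
the half planes lying over the orbits are dense in this space.
For general minimal flows,
the space can contain analytic balls of any finite dimension
(Example~\ref{Ball}),
and the half planes need not be dense (Example~\ref{Corona}).

Section~\ref{Sec:Basic} contains notation and the necessary conditions
for the Dirichlet property.
Section~\ref{Sec:Crit} proves the criterion in terms of time averages,
and Section~\ref{Sec:Fur} verifies it for Furstenberg's flow.
In Section~\ref{Sec:Real} we construct minimal flows with prescribed
ergodic measures.

\section{Analytic functions and invariant measures}\label{Sec:Basic}

Throughout, a flow is a continuous action of $\R$ on a nonempty compact
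metrizable space $X,$ and we abbreviate $A (X)$ to~$A.$
A minimal flow has a dense orbit, so its space is connected.
We write $\mu (f) = \int_X f \, d \mu,$
and spaces of measures carry the weak* topology.
Let $M$ be the set of invariant Borel probability measures,
let $E \subset M$ be the set of ergodic ones, and set
\[
N = \{ g \in C (X) \colon {\mbox{$\mu (g) = 0$ for all $\mu \in M$}} \}.
\]
The unit circle and the closed unit disc are denoted $\T$ and $\Db.$

For $f \in C (X)$ and $k \in L^1 (\R),$ set
\[
f_x (t) = f (x + t)
\qquad {\mbox{and}} \qquad
(k * f) (x) = \int_{\R} k (t) f (x - t) \, d t.
\]
Then $k * f \in C (X)$ and $(k * f)_x = k * f_x.$
We use the Fourier transform
${\widehat{k}} (\xi) = \int k (t) e^{- i \xi t} \, d t.$
The spectrum of a bounded function on $\R$ is the support of its
distributional Fourier transform.
Recall that $H^{\infty} (\R)$ is weak* closed in $L^{\infty} (\R),$
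and consists of the functions with spectrum in $[0, \infty).$
For $\eta > 0$ we need the kernels of Fej\'{e}r and de la Vall\'{e}e Poussin,
\[
\kappa_{\eta} (t) = \frac{1 - \cos (\eta t)}{\pi \eta t^2}
\qquad {\mbox{and}} \qquad
\rho_{\eta} = 2 \kappa_{2 \eta} - \kappa_{\eta}.
\]
Thus ${\widehat{\kappa}}_{\eta} (\xi) = \max (0, \, 1 - | \xi | / \eta),$
the function ${\widehat{\rho}}_{\eta}$ is $1$ on $[- \eta, \eta],$
and $\| \rho_{\eta} \|_1 \leq 3.$

Let $p_s (t) = s / [\pi (s^2 + t^2)]$ be the Poisson kernel,
and set $P_s f = p_s * f.$
For $x \in X$ and $s, T > 0,$ define probability measures on $X$ by
\[
\om_{x, s} (f) = (P_s f) (x)
\qquad {\mbox{and}} \qquad
\sigma_{x, T} (f) = \frac{1}{2 T} \int_{- T}^T f (x + t) \, d t.
\]
For $f \in A,$ the number $\om_{x, s} (f)$ is the value at $i s$ of the
holomorphic extension of $f_x.$
So $\om_{x, s}$ is multiplicative on~$A.$

If $k \in L^1 (\R)$ and $k_{\eta} (t) = \eta k (\eta t),$
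then $\| k_{\eta} (\cdot - t) - k_{\eta} \|_1 \to 0$ as $\eta \to 0,$
for each fixed~$t.$
Hence any limit of functionals $f \mapsto (k_{\eta_n} * f) (x_n),$
with $\eta_n \to 0,$ is an invariant complex measure,
and so is a linear combination of elements of~$M.$
In particular,
\begin{equation}\label{Eq:Null}
\lim_{\eta \to 0} \| \rho_{\eta} * g \|
 = \lim_{s \to \infty} \| P_s g \| = 0
\qquad {\mbox{for all $g \in N.$}}
\end{equation}

The first lemma is essentially the argument for Muhly's theorem.
We include it for completeness.

\begin{lem}\label{Sep}
The algebra $A$ is Dirichlet if and only if no two distinct elements
of $M$ agree on~$A.$
\end{lem}

\begin{proof}
Necessity is clear.
For sufficiency, we first show that $N$ lies in the closure of
$A + {\overline{A}}.$
Let $g \in N.$
By~(\ref{Eq:Null}), $(\rho_R - \rho_{\eta}) * g \to g$
as $R \to \infty$ and $\eta \to 0.$
The Fourier transform of $\rho_R - \rho_{\eta}$ is continuous,
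piecewise linear, compactly supported, and zero near~$0.$
Its restrictions to the two half lines are therefore the transforms of
functions $k_+, k_- \in L^1 (\R),$
and we have $k_+ * g \in A$ and $k_- * g \in {\overline{A}}.$

Now suppose that $A$ is not Dirichlet.
Then some nonzero real measure annihilates $A,$ and hence also~$N.$
It is invariant, since $f - f (\cdot + t) \in N$ for all $f \in C (X),$
and it has total mass zero.
Normalizing its positive and negative parts gives two distinct elements
of $M$ which agree on~$A.$
\end{proof}

\begin{dfn}\label{LDfn}
Let $L$ be the set of all limits of sequences $\om_{x_n, s_n}$
with $x_n \in X$ and $s_n \to \infty.$
A \emph{limit of time averages} is a limit of a sequence
$\sigma_{x_n, T_n}$ with $x_n \in X$ and $T_n \to \infty.$
\end{dfn}

In both cases the base point is allowed to vary,
and in both cases the limit is in~$M.$

\begin{lem}\label{LProp}
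The set $L$ is compact and contains $E,$
and its elements are multiplicative on~$A.$
If $X$ is connected then so is~$L.$
\end{lem}

\begin{proof}
The set $L$ is the intersection of the decreasing sequence formed by the
closures of the sets $\{ \om_{x, s} \colon x \in X, \, s \geq n \}.$
These closures are compact, consist of measures multiplicative on $A,$
and are connected if $X$ is.
It remains to show that $E \subset L.$
For $m \in E,$ the mean ergodic theorem gives
\begin{equation}\label{Eq:MET}
\lim_{s \to \infty} \| P_s g - m (g) \|_{L^2 (m)} = 0
\qquad {\mbox{for all $g \in C (X).$}}
\end{equation}
Along a suitable sequence $s_n \to \infty,$ the convergence holds almost
everywhere for all $g$ in a countable dense set.
Then $\om_{x, s_n} \to m$ for almost every~$x.$
\end{proof}

The following intermediate value property is the source of our
necessary conditions.

\begin{prp}\label{Interval}
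Suppose that $X$ is connected, and let $f \in A.$
Then the set $\{ \re m (f) \colon m \in E \}$ is an interval,
possibly consisting of one point.
\end{prp}

\begin{proof}
By Lemma~\ref{LProp}, the set $S = \{ \om (f) \colon \om \in L \}$
is compact and connected, and contains $m (f)$ for every $m \in E.$
It is enough to show that if a vertical line meets $S,$
then the highest point $\zeta_0$ of $S$ on that line is $m (f)$
for some $m \in E.$
Replacing $f$ by $i (f - \zeta_0),$
we are reduced to showing that if $0 \in S$
and $S \cap (- \infty, 0) = \varnothing,$
then $m (f) = 0$ for some $m \in E.$

Choose $\om \in L$ with $\om (f) = 0,$
and let $\om = \int_E m \, d \nu (m)$ be its ergodic decomposition.
Since $\om$ and all ergodic measures are multiplicative on $A,$
every polynomial $q$ satisfies
\[
q (0) = \om (q \circ f) = \int_E q (m (f)) \, d \nu (m).
\]
For $\eta > 0,$ the function
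$\zeta \mapsto ( 1 + \sqrt{\zeta + \eta} )^{-1},$
formed with the principal square root,
is holomorphic on the simply connected domain
$\C \setminus (- \infty, - \eta].$
By Runge's Theorem it is a uniform limit of polynomials on $S,$
so the two outer expressions above are equal for this function as well.
It is bounded by $1,$ so we may let $\eta \to 0$ to get
\[
1 = \int_E \big( 1 + \sqrt{m (f)} \big)^{-1} \, d \nu (m).
\]
The integrand has absolute value less than $1$ unless $m (f) = 0.$
Therefore $m (f) = 0$ for $\nu$-almost every~$m.$
\end{proof}

\begin{cor}\label{Countable}
Suppose that the flow is minimal and has at most countably many
ergodic measures.
Then all elements of $M$ agree on~$A.$
In particular, $A$ is Dirichlet if and only if the flow is uniquely ergodic.
\end{cor}

\begin{proof}
A countable interval is a point.
Applying Proposition~\ref{Interval} to $f$ and $i f,$
we see that all ergodic measures agree on~$A.$
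Now use the ergodic decomposition and Lemma~\ref{Sep}.
\end{proof}

\begin{exa}\label{Smooth}
Windsor~\cite{Wn} constructed minimal $C^{\infty}$ diffeomorphisms of
closed manifolds with exactly two ergodic measures.
The suspension of such a diffeomorphism is a smooth minimal flow with
exactly two ergodic measures, so its algebra is not Dirichlet.
Indeed, by Lemma~\ref{LProp} and Corollary~\ref{Countable},
one character of this algebra has two mutually singular
representing measures.
\end{exa}

\section{The Dirichlet property in terms of time averages}\label{Sec:Crit}

To apply Lemma~\ref{Sep}, we must produce analytic functions with
prescribed integrals.
We do this in two steps.
Ergodicity gives $L^2$ estimates, and the duality of $H^1$ and BMO turns
these into uniform approximations by analytic functions on each orbit.
The approximations on different orbits are unrelated,
and they must then be assembled into a continuous function on~$X.$
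The use of small mean oscillation has a classical model in the work of
Sarason~\cite{Sr} and Wolff~\cite{Wf} on the circle.
There the oscillation vanishes at small scales,
while here it vanishes at large ones.

We start with the second step.
For $g \in C (X),$ set
\[
\Delta (g) = \sup_{x \in X} \dist (g_x, \, H^{\infty} (\R)).
\]
This is a seminorm, it satisfies $\Delta (g) \leq \| g \|,$
and it vanishes exactly on~$A.$

\begin{lem}\label{Glue}
Let $g \in N.$
Then $\dist (g, \, A \cap N) \leq 4 \Delta (g).$
\end{lem}

\begin{proof}
Let $0 < \ep < 1.$
Use~(\ref{Eq:Null}) to choose $\eta > 0$ with
$\| \rho_{2 \eta} * g \| < \ep.$
Then choose $R$ such that
\[
(3 \| g \| + 1) \int_{| t | > R} \kappa_{\eta} (t) \, d t < \ep.
\]
By compactness, there are $x_1, \ldots, x_n \in X$ and a continuous partition
of unity $\psi_1, \ldots, \psi_n$ on $X$ such that
$| g (x + t) - g (x_j + t) | < \ep$
whenever $\psi_j (x) \neq 0$ and $| t | \leq R.$
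Choose $b_j \in H^{\infty} (\R)$ with
$\| b_j - g_{x_j} \|_{\infty} < \Delta (g) + \ep,$ and set
\[
h = \sum_{j = 1}^n (\kappa_{\eta} b_j) * \psi_j \in C (X).
\]
The Fourier transform of the integrable function $\kappa_{\eta} b_j$
is supported in $[- \eta, \infty).$
So $h_x$ has spectrum in $[- \eta, \infty)$ for every $x \in X.$

For $x \in X$ we have
\[
h (x) - g (x)
 = \int_{\R} \kappa_{\eta} (t)
     \sum_{j = 1}^n \psi_j (x - t) [b_j (t) - g (x)] \, d t.
\]
If $| t | \leq R$ and $\psi_j (x - t) \neq 0,$
then $| g (x) - g (x_j + t) | < \ep.$
For almost all such $t$ we therefore have
$| b_j (t) - g (x) | \leq \Delta (g) + 2 \ep.$
For $| t | > R$ we use the bound $3 \| g \| + 1.$
It follows that $\| h - g \| \leq \Delta (g) + 3 \ep.$

Set $f = h - \rho_{2 \eta} * h.$
Each $f_x$ has spectrum in $[2 \eta, \infty),$ so $f \in A.$
Since $\rho_{2 \eta}$ has integral $1,$ also $f \in N.$
Finally,
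\[
\| f - g \|
 \leq (1 + \| \rho_{2 \eta} \|_1) \| h - g \| + \| \rho_{2 \eta} * g \|
 \leq 4 \Delta (g) + 13 \ep.
\qedhere
\]
\end{proof}

\begin{prp}\label{Lift}
Let $g \in C (X).$
Then $g \in A + N$ if and only if $\Delta (P_s g) \to 0$ as $s \to \infty.$
\end{prp}

\begin{proof}
Necessity follows from $P_s (A) \subset A$ and~(\ref{Eq:Null}).
For sufficiency, choose $s_n$ such that $g_n = P_{s_n} g$ satisfies
$\Delta (g_n) < 2^{- n}.$
We have $g - g_n \in N$ for all~$n.$
Lemma~\ref{Glue} therefore gives decompositions
\[
g_n - g_{n + 1} = f_n + r_n,
\qquad {\mbox{with $f_n \in A \cap N,$ $r_n \in N,$
  and $\| r_n \| < 2^{3 - n}.$}}
\]
Set $f = g_1 - \sum_{n = 1}^{\infty} r_n.$
Since $N$ is closed, $g - f \in N.$
For every $k$ we have
\[
f = \sum_{n < k} f_n + g_k - \sum_{n \geq k} r_n,
\]
so that $\Delta (f) \leq 2^{- k} + 2^{4 - k}.$
Thus $\Delta (f) = 0,$ that is, $f \in A.$
\end{proof}

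To estimate $\Delta,$ we use the largest variance of $g$
with respect to the measures $\om_{x, r},$ namely
\[
\Gamma (g) = \sup_{x \in X, \, r > 0}
   \left[ \om_{x, r} (| g |^2) - | \om_{x, r} (g) |^2 \right].
\]

\begin{lem}\label{BMO}
There is an absolute constant $C$ such that
$\Delta (g) \leq C \, \Gamma (g)^{1/2}$ for all $g \in C (X).$
\end{lem}

\begin{proof}
For $b \in L^{\infty} (\R),$ the distance from $b$ to $H^{\infty} (\R)$
is the norm of the functional $k \mapsto \int b k$ on $H^1 (\R).$
By Fefferman's duality theorem, this norm is at most an absolute constant
times
\[
\sup_I \, \inf_{c \in \C} \, \frac{1}{| I |} \int_I | b (t) - c | \, d t,
\]
where $I$ runs over the bounded intervals.
(See Chapters IV and~VI of~\cite{Gr} for these two facts.)
Take $b = g_x$ and $I = [t_0 - r, \, t_0 + r],$
and set $c = \om_{x + t_0, r} (g).$
We have $| I |^{-1} \leq \pi p_r (t - t_0)$ for $t \in I,$
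so the mean of $| b - c |$ over $I$ is at most
$\pi \om_{x + t_0, r} (| g - c |) \leq \pi \Gamma (g)^{1/2}.$
\end{proof}

\begin{thm}\label{Crit}
For any flow, the following are equivalent:
\begin{itemize}
\item[(1)]
Every limit of time averages is ergodic.
\item[(2)]
Every element of $L$ is ergodic.
\item[(3)]
$\lim_{s \to \infty} \Gamma (P_s g) = 0$ for every $g \in C (X).$
\item[(4)]
For every $g \in C (X)$ there is $f \in A$ such that $\mu (f) = \mu (g)$
for all $\mu \in M.$
\end{itemize}
When these conditions hold, $A$ is a Dirichlet algebra.
\end{thm}

\begin{proof}
The last statement follows from~(4) and Lemma~\ref{Sep}.

For the equivalence of (1) and~(2), recall that an element of $M$ which is
absolutely continuous with respect to an ergodic measure is equal to it.
Since $\sigma_{x, s} \leq \pi \om_{x, s},$
passing to subsequences shows that (2) implies~(1).
Now assume~(1), and suppose that $s_n \to \infty$ and
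$\om_{x_n, s_n} \to \om.$
We may assume that, for every integer $k \geq 1,$
the measures $\sigma_{x_n, k s_n}$ converge to some $m_k \in E.$
{}From $\sigma_{x, s} \leq k \sigma_{x, k s}$ we get $m_k = m_1.$
For nonnegative $g \in C (X),$
splitting the Poisson integral at $| t | = k s$ gives
\[
\om_{x, s} (g) \leq k \sigma_{x, k s} (g) + k^{-1} \| g \|.
\]
So $\om (g) \leq k m_1 (g) + k^{-1} \| g \|$ for all~$k.$
Therefore $\om$ vanishes on every compact $m_1$-null set,
whence $\om = m_1.$

Next, assume~(2), and suppose that (3) fails for~$g.$
Then there are $\ep > 0,$ points $x_n \in X,$ and numbers $r_n > 0$
and $s_n \to \infty,$ such that
\[
\om_{x_n, r_n} (| P_{s_n} g |^2)
  \geq | \om_{x_n, \, r_n + s_n} (g) |^2 + \ep.
\]
We may assume that $\om_{x_n, \, r_n + s_n}$ converges to some $m \in E.$
Fix $s > 0.$
For $s_n > s,$ the semigroup property and the Cauchy-Schwarz inequality give
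$| P_{s_n} g |^2 \leq P_{s_n - s} (| P_s g |^2).$
The left hand side above is thus at most
$\om_{x_n, \, r_n + s_n - s} (| P_s g |^2).$
Since $\| p_{R - s} - p_R \|_1 \to 0$ as $R \to \infty,$
the measures $\om_{x_n, \, r_n + s_n - s}$ also converge to~$m.$
Therefore
\[
m (| P_s g |^2) \geq | m (g) |^2 + \ep.
\]
As $s$ was arbitrary, this contradicts~(\ref{Eq:MET}).

Lemma~\ref{BMO} and Proposition~\ref{Lift} show that (3) implies~(4).

Finally, assume~(4).
Let $\om \in L$ have ergodic decomposition $\int_E m \, d \nu (m).$
Let $g \in C (X)$ be real, and choose $f$ as in~(4).
Using Lemma~\ref{LProp} twice, we get
\[
\int_E m (g)^2 \, d \nu (m)
 = \int_E m (f^2) \, d \nu (m)
 = \om (f^2)
 = \om (f)^2
 = \left( \int_E m (g) \, d \nu (m) \right)^2.
\]
So $m (g) = \om (g)$ for $\nu$-almost every~$m.$
Letting $g$ run through a countable dense set,
we see that $\om$ is ergodic.
This is~(2).
\end{proof}

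\section{The Dirichlet property for Furstenberg's flow}\label{Sec:Fur}

We now apply Theorem~\ref{Crit} to a flow on the three-torus.
It is the continuous time form of the skew product
in Section~2 of~\cite{Fr},
and the failure of unique ergodicity in spite of minimality
is Furstenberg's discovery.
We reprove these two properties, since they follow quickly from the
computation of time averages which we need anyway.

Define $n_1 = 2$ and $n_{k + 1} = 2^{n_k + 1} n_k,$ and set
\[
\theta = \sum_{j = 1}^{\infty} \frac{1}{n_j},
\qquad
l_k = \sum_{j = 1}^k \frac{n_k}{n_j},
\qquad {\mbox{and}} \qquad
\alpha_k = 2 \pi (n_k \theta - l_k).
\]
Then $l_k$ is an integer, $0 < l_k < n_k,$ and
$\pi 2^{- n_k} < \alpha_k < 2 \pi 2^{- n_k}.$
It follows that $\theta$ is irrational and that
$\alpha_k \geq 6 \alpha_{k + 1}.$
Let $B = \R^2 / \Z^2,$ with the flow $x + t = (x_1 + t, \, x_2 + \theta t).$
Its only invariant probability measure is Haar measure~$\lambda.$
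The characters $\chi_k (x) = \exp (2 \pi i (n_k x_2 - l_k x_1))$ satisfy
$\chi_k (x + t) = e^{i \alpha_k t} \chi_k (x).$

Fix numbers $a_k > 0$ with $\sum_k a_k^2 < \infty$ and $\sum_k a_k = \infty,$
for instance $a_k = 1 / k.$
For $n \geq 0,$ set
\[
v_n (x) = \sum_{k \leq n} a_k \re \chi_k (x)
\qquad {\mbox{and}} \qquad
r_n (x, t) = \sum_{k > n} a_k \re [ \chi_k (x + t) - \chi_k (x) ].
\]
The functions $v_n$ converge in $L^2 (\lambda)$ to a real Borel function~$v.$
Since $\alpha_k = O (2^{- n_k})$ and $l_k < n_k,$ the series for $r_0$
converges locally uniformly on a complex neighborhood of $B \times \R.$
So $r_0$ is real analytic.

\begin{dfn}\label{FDfn}
\emph{Furstenberg's flow} is the real analytic flow on $X = B \times \T$
given by
\[
(x, u) + t = \big( x + t, \, e^{i r_0 (x, t)} u \big).
\]
For $c \in \T,$ let $m_c$ be the image of $\lambda$ under
$x \mapsto (x, \, c e^{i v (x)}).$
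\end{dfn}

For each $t$ we have $r_0 (x, t) = v (x + t) - v (x)$ for almost every~$x.$
So the measures $m_c$ are invariant and ergodic.
Clearly $c \mapsto m_c$ is continuous and injective.
Define continuous functions $U_n \colon X \to \T$ by
$U_n (x, u) = u e^{- i v_n (x)}.$
They satisfy
\begin{equation}\label{Eq:U}
U_n ((x, u) + t) = e^{i r_n (x, t)} U_n (x, u).
\end{equation}
For $T > 1 / \alpha_1,$ let $n (T)$ be the integer $n$ such that
$\alpha_{n + 1} T \leq 1 < \alpha_n T.$

\begin{lem}\label{FAvg}
Let $\xi_i \in X,$ let $T_i \to \infty,$
and suppose that $U_{n (T_i)} (\xi_i) \to c.$
Then $\sigma_{\xi_i, T_i} \to m_c.$
\end{lem}

\begin{proof}
Let $\xi = (x, u) \in X,$ let $n = n (T),$ and let $j < n.$
For $| t | \leq T$ we have
\[
| r_n (x, t) | \leq \sum_{k > n} a_k \alpha_k T \leq 2 \sup_{k > n} a_k.
\]
For $k < l \leq n,$ the mean of $(\chi_k {\overline{\chi_l}}) (x + t)$
over $t \in [- T, T]$ has absolute value at most
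\[
\frac{1}{(\alpha_k - \alpha_l) T}
 \leq \frac{2}{\alpha_k T} \leq 2^{1 - (l - k)}.
\]
Therefore
\[
\frac{1}{2 T} \int_{- T}^T | (v_n - v_j) (x + t) |^2 \, d t
 \leq \sum_{j < k, l \leq n} 2^{1 - | k - l |} a_k a_l
 \leq 6 \sum_{k > j} a_k^2.
\]
By~(\ref{Eq:U}),
\[
| U_j (\xi + t) - U_n (\xi) |
 \leq | (v_n - v_j) (x + t) | + | r_n (x, t) |.
\]

Let $\mu$ be a cluster point of the sequence $\sigma_{\xi_i, T_i}.$
Since $n (T_i) \to \infty,$ these estimates give
\[
\mu (| U_j - c |^2) \leq 6 \sum_{k > j} a_k^2
\]
for every~$j.$
The measure $\mu$ is invariant, so its projection to $B$ is~$\lambda.$
Hence $U_j (x, u) \to u e^{- i v (x)}$ in $L^2 (\mu).$
It follows that $u = c e^{i v (x)}$ for $\mu$-almost every $(x, u),$
that is, $\mu = m_c.$
\end{proof}

\begin{lem}\label{FOnto}
For every $n,$ the function $U_n$ maps every orbit onto~$\T.$
\end{lem}

\begin{proof}
By~(\ref{Eq:U}), it suffices to show that the continuous real function
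$t \mapsto r_n (x, t)$ is unbounded for every $x \in B.$
The function $t \mapsto \re \chi_k (x + t)$ has period $2 \pi / \alpha_k.$
An interval at least two periods long contains a subinterval,
one third of a period long, on which this function is at least $\frac{1}{2}.$
Since $\alpha_{k - 1} \geq 6 \alpha_k,$ the subinterval is at least
two periods long for the index $k - 1.$
Given $K > n,$ downward induction from $k = K$ thus provides
$t_+ \in [0, \, 4 \pi / \alpha_K]$ such that
$\re \chi_k (x + t_+) \geq \frac{1}{2}$ for $n < k \leq K.$
Likewise, there is $t_-$ in the same interval such that
$\re \chi_k (x + t_-) \leq - \frac{1}{2}$ for $n < k \leq K.$
Then
\[
r_n (x, t_+) - r_n (x, t_-)
 \geq \sum_{n < k \leq K} a_k
     - \frac{4 \pi}{\alpha_K} \sum_{k > K} a_k \alpha_k
 \geq \sum_{n < k \leq K} a_k - 4 \pi \sup_k a_k,
\]
which tends to infinity with~$K.$
\end{proof}

\begin{thm}\label{FThm}
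Furstenberg's flow is minimal,
and its ergodic measures are the measures $m_c$ for $c \in \T.$
Its algebra $A$ is Dirichlet.
\end{thm}

\begin{proof}
Lemma~\ref{FAvg} and compactness of $\T$ show that every limit of time
averages is one of the ergodic measures $m_c.$
So $A$ is Dirichlet by Theorem~\ref{Crit}.
By the ergodic theorem, every ergodic measure is a limit of time averages,
so there are no others.

Let $Z$ be the closure of an orbit, and let $c \in \T.$
Lemma~\ref{FOnto} gives $\xi_n \in Z$ with $U_n (\xi_n) = c.$
Applying Lemma~\ref{FAvg} with $T_n = 1 / \alpha_{n + 1},$
we find that $m_c (Z) = 1.$
The average of $m_c$ over $c \in \T$ is Haar measure on $X,$ so $Z = X.$
\end{proof}

\section{Minimal flows with prescribed ergodic measures}\label{Sec:Real}

Our last construction is a holomorphic counterpart of the Toeplitz systems
of Oxtoby~\cite{Ox} and Williams~\cite{Wl}.
In those systems a sequence is altered, at each of a rapidly increasing
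list of scales, on a periodic set of small density.
The alterations force minimality, but are too rare to force unique ergodicity.
Here they will depend holomorphically on a point of the disc,
as do the increments of a Hardy martingale~\cite{Gl}.

In this section $V$ is either $\C^d$ or the complex Hilbert space $l^2,$
and $Y$ is a nonempty compact subset of~$V.$
By a polynomial map $\C \times V \to V$ we mean a map of the form
$(z, w) \mapsto w + \sum_{j = 1}^n R_j (z, w) e_j,$
where $e_1, \ldots, e_n \in V$ and each $R_j$ is a polynomial in $z$ and
finitely many coordinates of~$w.$
Such maps are holomorphic, and are bounded and Lipschitz on bounded sets.
A \emph{disc in $Y$} is a polynomial $g \colon \C \to V$
with $g (\Db) \subset Y.$
We give $\T$ normalized Lebesgue measure.

\begin{dfn}\label{Move}
Let $\ep > 0.$
An \emph{$\ep$-move} of $Y$ is a polynomial map
$\ph \colon \C \times V \to V$ such that:
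\begin{itemize}
\item[(1)]
$\ph (0, w) = w$ for all $w \in V.$
\item[(2)]
$\dist (\ph (z, y), \, Y) < \ep$ for all $z \in \Db$ and $y \in Y.$
\item[(3)]
There is a Borel set $G \subset \T,$ of measure greater than $1 - \ep,$
such that $\| \ph (z, y) - y \| < \ep$ for all $z \in G$ and $y \in Y.$
\item[(4)]
For all $y, y' \in Y$ there is $z \in \T$ with $\| \ph (z, y) - y' \| < \ep.$
\end{itemize}
The $\ep$-move \emph{traces} a disc $g$ in $Y$ if there is $r > 0$ such that
$\| \ph (e^{i r \tau}, y) - g (e^{i \tau}) \| < \ep$
for all $y \in Y$ and all real $\tau$ with $| \tau | \leq 1 / \ep.$
\end{dfn}

Moves are obtained by complexifying homotopies.

\begin{lem}\label{Htpy}
Let $H \colon \C \times V \to V$ be a polynomial map with $H (0, w) = w.$
Suppose that $\dist (H (s, y), \, Y) < \ep$ for $s \in [0, 1]$ and $y \in Y,$
and that for all $y, y' \in Y$ there is $s \in [0, 1]$ with
$\| H (s, y) - y' \| < \ep.$
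Then there is a $2 \ep$-move $\ph$ of $Y$ with $\ph (1, w) = H (1, w).$
\end{lem}

\begin{proof}
For every $\eta > 0$ there is a polynomial $q$ such that
$q (0) = 0$ and $q (1) = 1,$
such that $\dist (q (z), \, [0, 1]) < \eta$ for $z \in \Db,$
and such that $| q | < \eta$ on a closed arc of measure greater
than $1 - \eta.$
Indeed, the function $\log (1 - r z) / \log (1 - r)$ has these properties
when $r < 1$ is close enough to $1,$
and we can take $q$ to be a long partial sum of its Taylor series,
divided by the value of that sum at~$1.$

The function $\re q$ has mean zero on $\T$ and takes the value $1,$
so it takes every value $s \in [0, 1]$ at some $z \in \T.$
At that point $| q (z) - s | < \eta.$
Since $H$ is Lipschitz on bounded sets,
$\ph (z, w) = H (q (z), w)$ is a $2 \ep$-move when $\eta$ is small.
\end{proof}

\begin{lem}\label{RealMove}
Suppose that $Y \subset l^2$ is connected and consists of real sequences.
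Then $Y$ has an $\ep$-move for every $\ep > 0.$
\end{lem}

\begin{proof}
Since $Y$ is compact and connected, there are $y_1, \ldots, y_n \in Y$
such that consecutive points are at distance less than $\ep$
and every point of $Y$ is at distance less than $\ep$ from some~$y_j.$
Let $\Pi$ be the polygonal line through these points.
For each $j$ choose a path $\gamma_j \colon [0, 1] \to \Pi$
which starts at $y_j$ and covers~$\Pi.$
Also choose a continuous function $\psi_j \colon Y \to [0, 1]$
which is $1$ where $\| y - y_j \| \leq \ep$
and $0$ where $\| y - y_j \| \geq 2 \ep.$
Set
\[
H_j (s, y) = y + \gamma_j (s \psi_j (y)) - y_j.
\]
Then $H_j (0, y) = y.$
The point $H_j (s, y)$ is either equal to $y$ or within $2 \ep$ of $\Pi,$
so it is within $3 \ep$ of~$Y.$
If $\| y - y_j \| \leq \ep,$ then the path $s \mapsto H_j (s, y)$
passes within $2 \ep$ of every point of~$Y.$

Let $H_0 \colon [0, 1] \times Y \to l^2$ be the homotopy which runs through
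$H_1, \ldots, H_n$ in turn, each one forwards and then backwards.
The function $H_0 (s, y) - y$ takes values in a finite dimensional subspace.
The coordinates are real on $Y,$ so by the Stone-Weierstrass Theorem
this function is uniformly within $\frac{1}{3} \ep$ of a vector valued
polynomial $R (s, y)$ in $s$ and finitely many coordinates.
The map $H (s, w) = w + R (s, w) - R (0, w)$ satisfies the hypotheses of
Lemma~\ref{Htpy} with $4 \ep$ in place of~$\ep.$
This gives an $8 \ep$-move, and $\ep$ was arbitrary.
\end{proof}

Call $Y \subset \C^d$ \emph{affinely contractible} if there is a continuous
path of complex affine maps of $\C^d,$ each sending $Y$ into $Y,$
which begins with the identity and ends with a constant map.

\begin{lem}\label{CxMove}
Suppose that $Y \subset \C^d$ is affinely contractible,
and let $g$ be a disc in~$Y.$
Then for every $\ep > 0$ there is an $\ep$-move of $Y$ which traces~$g.$
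\end{lem}

\begin{proof}
The set $Y$ is path connected.
So we can continue the given path of affine maps through constant maps,
whose values follow a path in $Y$ which comes within $\frac{1}{2} \ep$ of
every point of $Y$ and ends at $g (0).$
Approximate the whole path by a polynomial path of affine maps with the same
endpoints.
Lemma~\ref{Htpy} then gives a $2 \ep$-move $\ph_0$
with $\ph_0 (1, w) = g (0).$

Choose $\beta \in (0, 1)$ so small that the set
$U = \{ z \in \Db \colon | z - 1 | < \beta \}$ meets $\T$ in a set of measure
less than $\ep,$
and $\| \ph_0 (z, y) - g (0) \| < \ep$
for $z \in {\overline{U}}$ and $y \in Y.$
Set
\[
q_k (z) = z \left( \frac{1 + z}{2} \right)^k
\qquad {\mbox{and}} \qquad
\ph (z, w) = \ph_0 (z, w) + g (q_k (z)) - g (0).
\]
Take $k$ so large that $\| g (q_k (z)) - g (0) \| < \ep$
on $\Db \setminus U.$
For $y \in Y,$ the point $\ph (z, y)$ is within $\ep$ of $\ph_0 (z, y)$
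if $z \in \Db \setminus U,$
and within $\ep$ of $g (q_k (z)) \in Y$ if $z \in U.$
This gives (1), (2), and~(3) of Definition~\ref{Move},
with $3 \ep$ in place of~$\ep.$
For~(4), choose $z \in \T$ with $\| \ph_0 (z, y) - y' \| < 2 \ep.$
If $z \in U,$ replace it by an endpoint of the arc $U \cap \T,$
which changes $\ph_0 (z, y)$ by less than $2 \ep.$
In either case we get $\| \ph (z, y) - y' \| < 5 \ep.$
So $\ph$ is a $5 \ep$-move.

As $k \to \infty$ we have $\ph_0 (e^{2 i \tau / k}, y) \to g (0)$ and
\[
q_k (e^{2 i \tau / k})
 = e^{2 i \tau / k} e^{i \tau} \cos^k (\tau / k) \to e^{i \tau},
\]
uniformly for $y \in Y$ and bounded~$\tau.$
So for large $k$ the move traces $g,$ with $r = 2 / k.$
\end{proof}

We now compose infinitely many moves, driven by slower and slower rotations.

\begin{prp}\label{Machine}
Suppose that $Y$ has an $\ep$-move for every $\ep > 0,$ and let $\delta > 0.$
Then there are a minimal flow on a compact metrizable space $X,$
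a homeomorphism $y \mapsto m_y$ from $Y$ onto its space of ergodic measures,
and a continuous function $F \colon X \to V,$ such that:
\begin{itemize}
\item[(1)]
The coordinates of $F$ are in $A,$
and $\int_X F \, d m_y = y$ for all $y \in Y.$
\item[(2)]
$\dist \big( \int_X F \, d \om_{x, s}, \, Y \big) \leq \delta$
for all $x \in X$ and $s > 0.$
\end{itemize}
If ${\mathcal{G}}$ is a countable set of discs in $Y,$
each of which is traced by an $\ep$-move for every $\ep > 0,$
then we can also require:
\begin{itemize}
\item[(3)]
For all $f \in A$ and $g \in {\mathcal{G}},$ the function
$\tau \mapsto m_{g (e^{i \tau})} (f)$ is in $H^{\infty} (\R).$
\end{itemize}
\end{prp}

\begin{proof}
Let $g_1, g_2, \ldots$ list the elements of ${\mathcal{G}},$
each one infinitely often.
If ${\mathcal{G}}$ is empty, omit all references to these discs.

\emph{Choice of parameters.}
We will choose moves $\ph_n$ and positive numbers $\delta_n$ and $\alpha_n.$
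Write
\[
W_n = \{ w \in V \colon \dist (w, Y) \leq \delta_n \}.
\]
For $z \in \Db^{\N}$ and $k \leq n,$ write
\[
\Phi_{k, n} (z, \cdot)
 = \ph_k (z_k, \cdot) \circ \cdots \circ \ph_{n - 1} (z_{n - 1}, \cdot),
\]
which is the identity when $k = n.$
Let $C_n \geq 1$ be a common Lipschitz constant on $W_1$ for these maps,
for all $k \leq n$ and all~$z.$
It depends only on $\delta_1$ and $\ph_1, \ldots, \ph_{n - 1},$
and we take $C_1 = 1.$
Set $\ep_0 = 1$ and $\ep_n = \ep_{n - 1} / (2 C_n).$
Then
\begin{equation}\label{Eq:Eps}
\ep_n \leq C_n \ep_n \leq 2^{- n},
\qquad
\sum_{l \geq n} \ep_l \leq 2 \ep_n,
\qquad {\mbox{and}} \qquad
\ep_n + \sum_{l > n} C_l \ep_l \leq 2 \ep_n.
\end{equation}

Start with $\delta_1 = \min (\delta, \ep_1)$ and $\alpha_0 = 1.$
Given $\delta_n \leq \ep_n,$ let $\ph_n$ be a $\frac{1}{2} \delta_n$-move
which traces $g_n.$
Let $G_n$ and $r_n$ be the set and the number in Definition~\ref{Move}.
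Thus $\T \setminus G_n$ has measure less than $2^{- n}.$
By uniform continuity, we can choose
$\delta_{n + 1} \leq \min (\delta_n, \ep_{n + 1})$
so small that every $w \in W_{n + 1}$ satisfies:
\begin{itemize}
\item[(a)]
$\ph_n (z, w) \in W_n$ for $z \in \Db.$
\item[(b)]
$\| \ph_n (z, w) - w \| \leq \ep_n$ for $z \in G_n.$
\item[(c)]
For every $y \in Y$ there is $z \in \T$ with
$\| \ph_n (z, w) - y \| \leq \ep_n.$
\item[(d)]
$\| \ph_n (e^{i r_n \tau}, w) - g_n (e^{i \tau}) \| \leq \ep_n$
for $- n \leq \tau \leq n.$
\end{itemize}
Set $T_n = 2 \pi / \alpha_{n - 1}.$
Choose $\alpha_n \in (0, \frac{1}{2} \alpha_{n - 1}),$
outside the rational span of $\alpha_1, \ldots, \alpha_{n - 1},$
and so small that every $w \in W_{n + 1}$ satisfies:
\begin{itemize}
\item[(e)]
$\| \ph_n (e^{i \alpha_n \zeta} z, \, w) - \ph_n (z, w) \| \leq \ep_n$
whenever $z \in \Db,$ $\im \zeta \geq 0,$ and $| \zeta | \leq T_n.$
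\end{itemize}

\emph{The flow.}
Define
\[
\Omega = \Big\{ (z, w) \in \T^{\N} \times \prod_{n = 1}^{\infty} W_n \colon
   {\mbox{$w_n = \ph_n (z_n, w_{n + 1})$ for all $n$}} \Big\},
\]
with the product topology.
We regard $z_n$ and $w_n$ as functions on~$\Omega.$
For $n \geq k,$ the point $w_k = \Phi_{k, n} (z, w_n)$ is within
$C_n \delta_n \leq 2^{- n}$ of the compact set
$\Phi_{k, n} (\T^{\N} \times Y).$
So the range of $w_k$ is totally bounded.
Since $\Omega$ is closed in $\T^{\N} \times V^{\N},$ it is compact.
(We will see below that it is not empty.)
If $(z, w)$ and $(z, w')$ are in $\Omega,$ then
$\| w_k - w_k' \| \leq C_n \| w_n - w_n' \|$ for $n \geq k.$
So, by~(\ref{Eq:Eps}),
\begin{equation}\label{Eq:Rigid}
\| w_n - w_n' \| = O (\ep_n) \qquad {\mbox{implies}} \qquad w = w'.
\end{equation}

For $x = (z, w) \in \Omega$ and $\im \zeta \geq 0,$ set
\[
z^{\zeta} = (e^{i \alpha_n \zeta} z_n)_{n \in \N}
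\qquad {\mbox{and}} \qquad
w_k^{\zeta} = \lim_{l \to \infty} \Phi_{k, l} (z^{\zeta}, w_l).
\]
By~(e), as soon as $T_l \geq | \zeta |$ the terms with indices $l$ and $l + 1$
differ by at most $C_l \ep_l,$ and by at most $\ep_l$ if $l = k.$
So the limit exists, uniformly for $x \in \Omega$ and bounded~$\zeta.$
It is continuous in $(x, \zeta),$
is holomorphic in $\zeta$ for $\im \zeta > 0,$
lies in $W_k$ by~(a),
and satisfies $w_k^{\zeta} = \ph_k (z_k^{\zeta}, w_{k + 1}^{\zeta}).$
For real $t$ we can thus define $x + t = (z^t, w^t) \in \Omega.$
By~(\ref{Eq:Eps}),
\begin{equation}\label{Eq:Slow}
\| w_n (x + t) - w_n (x) \| \leq 2 \ep_n
\qquad {\mbox{for $| t | \leq T_n.$}}
\end{equation}
Together with~(\ref{Eq:Rigid}), this gives $(x + t) + t' = x + (t + t').$
So we have a flow on $\Omega,$
and the coordinates of $F = w_1$ are analytic for it.
The integral of $F$ against $\om_{x, s}$ is $w_1^{i s} \in W_1,$
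which gives~(2).

\emph{The ergodic measures.}
Let $\lambda$ be Haar measure on $\T^{\N}.$
It is the only invariant probability measure for the flow $z \mapsto z^t,$
because the $\alpha_n$ are linearly independent over~$\Q.$
Let $G$ be the set of $z \in \T^{\N}$ such that $z_n \in G_n$
for all sufficiently large~$n.$
The Borel-Cantelli Lemma gives $\lambda (G) = 1.$

Let $z \in G$ and $y \in Y.$
By (b) and~(\ref{Eq:Eps}), the limits
$w_k = \lim_{l \to \infty} \Phi_{k, l} (z, y)$ exist, uniformly in $y,$
and $\| w_n - y \| \leq 2 \ep_n$ for large~$n.$
They define a point $\Psi (z, y) = (z, w) \in \Omega,$
which is Borel in $z$ and continuous in~$y.$
Conversely, let $(z, w) \in \Omega$ with $z \in G.$
By~(b), $\| w_n - w_{n + 1} \| \leq \ep_n$ for large~$n.$
So $w_n$ converges to some $y \in Y,$
with $\| w_n - y \| \leq 2 \ep_n$ for large $n,$
and (\ref{Eq:Rigid}) gives $(z, w) = \Psi (z, y).$

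By~(\ref{Eq:Slow}), the function $w_{\infty} = \lim_n w_n$
is defined on an invariant Borel set and is constant on orbits.
Therefore $\Psi (z, y) + t = \Psi (z^t, y)$ whenever $z, z^t \in G.$
It follows that the image $m_y$ of $\lambda$ under $\Psi (\cdot, y)$
is invariant and ergodic.
Every invariant probability measure on $\Omega$ projects to $\lambda,$
so $w_{\infty}$ is defined almost everywhere for it,
and the measure is equal to $m_y$ if and only if
$w_{\infty} = y$ almost everywhere.
Thus $y \mapsto m_y$ is a bijection from $Y$ to the set of ergodic measures
on~$\Omega.$
It is continuous by dominated convergence, and so is a homeomorphism.
The mean of $\ph_n (\cdot, w)$ over $\T$ is $\ph_n (0, w) = w.$
Integrating successively in $z_1, z_2, \ldots, z_{l - 1},$ we get
$\int \Phi_{1, l} (z, y) \, d \lambda (z) = y.$
Letting $l \to \infty$ gives $\int F \, d m_y = y.$

\emph{Time averages.}
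We claim that if $n$ tends to infinity along a subsequence,
and $x_n \in \Omega$ and $y \in Y,$ then
\begin{equation}\label{Eq:Avg}
w_n (x_n) \to y \qquad {\mbox{implies}} \qquad \sigma_{x_n, T_n} \to m_y.
\end{equation}
Let $D$ be the diameter of $W_1.$
For $l < n,$ the function $t \mapsto z_l (x_n + t)$ has period at most $T_n.$
So the proportion of $t \in [- T_n, T_n]$ for which it is outside $G_l$
is at most $2^{1 - l}.$
Using (b) and~(\ref{Eq:Slow}), for $k < n$ we get
\[
\int_{\Omega} \| w_k - y \| \, d \sigma_{x_n, T_n}
 \leq \sum_{l = k}^{n - 1} (1 + 2 D) 2^{- l} + 2 \ep_n + \| w_n (x_n) - y \|.
\]
Any cluster point $\mu$ of these measures is invariant and satisfies
$\int \| w_k - y \| \, d \mu \leq (1 + 2 D) 2^{1 - k}$ for all~$k.$
So $w_{\infty} = y$ almost everywhere, and $\mu = m_y,$ as claimed.

\emph{Passing to a minimal set.}
Let $X$ be a minimal subset of $\Omega,$ and fix $x \in X.$
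Let $y \in Y.$
For each $n,$ use~(c) to choose $z' \in \T$ with
$\| \ph_n (z', w_{n + 1} (x)) - y \| \leq \ep_n.$
Choose $t \in [0, T_{n + 1}]$ with $z_n (x + t) = z',$ and set $x_n = x + t.$
By~(\ref{Eq:Slow}),
\[
\| w_n (x_n) - y \| \leq 2 C_{n + 1} \ep_{n + 1} + \ep_n = 2 \ep_n.
\]
So (\ref{Eq:Avg}) gives $m_y (X) = 1.$
Thus the ergodic measures on $X$ are exactly the $m_y,$
and the restriction of $F$ to $X$ satisfies (1) and~(2).

It remains to prove~(3).
Let $f \in A (X)$ and $g \in {\mathcal{G}},$
and consider only those $n$ for which $g_n = g.$
Choose $x_n \in X$ with $z_n (x_n) = 1,$ and set
\[
x_n (\tau) = x_n + r_n \tau / \alpha_n
\qquad {\mbox{and}} \qquad
b_n (\tau) = \sigma_{x_n (\tau), T_n} (f).
\]
The function $b_n$ is obtained from $f_{x_n}$ by a convolution and a positive
dilation.
So $b_n \in H^{\infty} (\R)$ and $\| b_n \|_{\infty} \leq \| f \|.$
By~(d) we have $w_n (x_n (\tau)) \to g (e^{i \tau}),$
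so (\ref{Eq:Avg}) gives $b_n (\tau) \to m_{g (e^{i \tau})} (f)$
for every $\tau \in \R.$
Since $H^{\infty} (\R)$ is weak* closed, (3) follows.
\end{proof}

\begin{thm}\label{Continua}
Let $Y$ be a nonempty compact metrizable space.
The following are equivalent:
\begin{itemize}
\item[(1)]
There is a minimal flow whose algebra is Dirichlet and whose space of
ergodic measures is homeomorphic to~$Y.$
\item[(2)]
$Y$ is connected.
\end{itemize}
\end{thm}

\begin{proof}
Assume~(1), so that $E$ is compact.
By uniqueness of the ergodic decomposition, no nonzero real measure on $E$
annihilates all the functions $m \mapsto m (g)$ with $g \in C (X)$ real.
So these functions are dense in $C (E, \R).$
Since $A$ is Dirichlet,
so are the functions $m \mapsto \re m (f)$ with $f \in A.$
By Proposition~\ref{Interval}, each of the latter has connected range.
None of them can therefore be within $\frac{1}{3}$ of the characteristic
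function of a nonempty proper closed and open subset of~$E.$
So $E$ is connected.

Assume~(2).
Embed $Y$ in the real sequences in $l^2,$
and apply Lemma~\ref{RealMove} and Proposition~\ref{Machine}.
If $q$ is a polynomial in finitely many coordinates, then $q \circ F \in A,$
and Lemma~\ref{LProp} gives $m_y (q \circ F) = q (y).$
These polynomials are dense in $C (Y).$
So if two invariant measures $\int_Y m_y \, d \nu (y)$
and $\int_Y m_y \, d \nu' (y)$ agree on $A,$ then $\nu = \nu'.$
By Lemma~\ref{Sep}, $A$ is Dirichlet.
\end{proof}

When $Y$ has interior in $\C^d,$ the outcome is quite different.

\begin{cor}\label{Holo}
Let $Y \subset \C^d$ be compact and affinely contractible.
Then the flow in Proposition~\ref{Machine} can be chosen so that,
for every $f \in A,$ the function $y \mapsto m_y (f)$ is holomorphic
on the interior of~$Y.$
\end{cor}

\begin{proof}
Let ${\mathcal{G}}$ consist of the discs $g (\zeta) = y + r \zeta e$
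for which $y \in (\Q + i \Q)^d,$ $r$ is a positive rational number,
$e$ is a standard basis vector,
and $g (\Db)$ is in the interior of~$Y.$
By Lemma~\ref{CxMove}, Proposition~\ref{Machine} applies.
For $f \in A,$ the continuous function $h (y) = m_y (f)$ then satisfies
\[
\int_0^{2 \pi} h (y + r e^{i \tau} e) e^{i \tau} \, d \tau = 0
\]
for these discs.
By continuity, the same holds without the rationality conditions.
Morera's Theorem for circles shows that $h$ is holomorphic in each variable
on the interior of~$Y.$
Being continuous, it is holomorphic there.
\end{proof}

\begin{exa}\label{Ball}
Take $Y$ to be the closed unit ball of $\C^d.$
Then $y \mapsto m_y$ embeds $Y$ in the maximal ideal space of $A,$
and all elements of $A$ are holomorphic on the open ball.
The algebra is not Dirichlet, since $m_0$ agrees on $A$ with the average of
the measures $m_y$ over the unit sphere.
Theorem~\ref{Continua} gives another minimal flow,
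with the same compact space of ergodic measures, whose algebra is Dirichlet.
So the simplex of invariant measures does not determine whether $A$
is Dirichlet.
\end{exa}

The final example concerns continuous solutions of the corona problem.
For the corona problem in ergodic Hardy spaces, see~\cite{Xi}.

\begin{exa}\label{Corona}
Take $Y$ to be the Hartogs figure
\[
Y = \left\{ (y_1, y_2) \in \Db \times \Db \colon
  {\mbox{$| y_1 | \geq \tfrac{1}{2}$ or $| y_2 | \leq \tfrac{1}{2}$}} \right\}.
\]
It is affinely contractible: first shrink $y_2$ to zero, and then~$y_1.$
Apply Corollary~\ref{Holo} with $\delta = \frac{1}{8},$
and write $F = (f_1, \, f_2 + \frac{3}{4}).$
The point $(0, \frac{3}{4})$ is at distance $\frac{1}{4}$ from~$Y.$
So $f_1$ and $f_2$ are elements of $A$ which satisfy
\[
| \om_{x, s} (f_1) |^2 + | \om_{x, s} (f_2) |^2 \geq \tfrac{1}{64}
\qquad {\mbox{for all $x \in X$ and $s > 0.$}}
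\]

Suppose that $f_1 g_1 + f_2 g_2 = 1$ with $g_1, g_2 \in A.$
Then the functions $h_j (y) = m_y (g_j)$ are holomorphic on the interior
of $Y,$ and satisfy
\[
y_1 h_1 (y) + \left( y_2 - \tfrac{3}{4} \right) h_2 (y) = 1.
\]
By the extension theorem of Hartogs,
they extend holomorphically to the open bidisc,
where the identity continues to hold.
Evaluating at $(0, \frac{3}{4})$ gives a contradiction.
So $f_1$ and $f_2$ have a common zero in the maximal ideal space of $A,$
and this zero is not in the closure of the characters $\om_{x, s}.$
That is, the corona theorem fails for this minimal flow.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AS} R.~Arens and I.~M.~Singer,
{\emph{Generalized analytic functions}},
Trans.\ Amer.\ Math.\ Soc.\ {\textbf{81}} (1956), 379--393.

\bibitem{Dw} T.~Downarowicz,
{\emph{The Choquet simplex of invariant measures for minimal flows}},
Israel J.\ Math.\ {\textbf{74}} (1991), 241--256.

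\bibitem{Fo1} F.~Forelli,
{\emph{Analytic and quasi-invariant measures}},
Acta Math.\ {\textbf{118}} (1967), 33--59.

\bibitem{Fo2} F.~Forelli,
{\emph{A maximal algebra}},
Math.\ Scand.\ {\textbf{30}} (1972), 152--158.

\bibitem{Fr} H.~Furstenberg,
{\emph{Strict ergodicity and transformation of the torus}},
Amer.\ J.\ Math.\ {\textbf{83}} (1961), 573--601.

\bibitem{Gl} D.~J.~H.~Garling,
{\emph{On martingales with values in a complex Banach space}},
Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\textbf{104}} (1988), 399--406.

\bibitem{Gr} J.~B.~Garnett,
{\emph{Bounded Analytic Functions}},
Academic Press, New York, 1981.

\bibitem{Hf} K.~Hoffman,
{\emph{Analytic functions and logmodular Banach algebras}},
Acta Math.\ {\textbf{108}} (1962), 271--317.

\bibitem{M1} P.~S.~Muhly,
{\emph{Function algebras and flows}},
Acta Sci.\ Math.\ (Szeged) {\textbf{35}} (1973), 111--121.

\bibitem{M2} P.~S.~Muhly,
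{\emph{Function algebras and flows II}},
Ark.\ Mat.\ {\textbf{11}} (1973), 203--213.

\bibitem{Ox} J.~C.~Oxtoby,
{\emph{Ergodic sets}},
Bull.\ Amer.\ Math.\ Soc.\ {\textbf{58}} (1952), 116--136.

\bibitem{Sr} D.~Sarason,
{\emph{Functions of vanishing mean oscillation}},
Trans.\ Amer.\ Math.\ Soc.\ {\textbf{207}} (1975), 391--405.

\bibitem{Tn} J.~Tanaka,
{\emph{Flows in fibers}},
Trans.\ Amer.\ Math.\ Soc.\ {\textbf{343}} (1994), 779--804.

\bibitem{Wl} S.~Williams,
{\emph{Toeplitz minimal flows which are not uniquely ergodic}},
Z.\ Wahrsch.\ Verw.\ Gebiete {\textbf{67}} (1984), 95--107.

\bibitem{Wn} A.~Windsor,
{\emph{Minimal but not uniquely ergodic diffeomorphisms}},
in: {\emph{Smooth Ergodic Theory and its Applications}},
Proc.\ Sympos.\ Pure Math.\ {\textbf{69}},
Amer.\ Math.\ Soc., Providence, 2001, 809--824.

\bibitem{Wf} T.~H.~Wolff,
{\emph{Two algebras of bounded functions}},
Duke Math.\ J.\ {\textbf{49}} (1982), 321--328.

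\bibitem{Xi} J.~Xia,
{\emph{Conditional expectations and the corona problem of ergodic
Hardy spaces}},
J.\ Funct.\ Anal.\ {\textbf{64}} (1985), 251--274.

\end{thebibliography}

\end{document}
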